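\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.6cm]{geometry}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cyc}{Cyc}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ul}{\underline}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\title{Classification of separable abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite group $G$ is \emph{separable} with respect to a class of groups $\cK$ if each algebraic isomorphism from a Schur ring over $G$ to a Schur ring over a group in $\cK$ comes from a combinatorial isomorphism. We determine all finite abelian groups that are separable with respect to the class of abelian groups. Such a classification was known for $p$-groups and for non-cyclic groups of odd order. We also prove that an abelian group has this property as soon as it is separable with respect to its own isomorphism class.

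\medskip
\noindent\textbf{Keywords}: Schur rings, isomorphisms, abelian groups, Gauss sums.

\noindent\textbf{MSC}: 05E30, 05C60, 20B35.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{$S$-ring} (a \emph{Schur ring}) over a finite group $G$ is a subring of the group ring spanned by the classes of a suitable partition of $G$. These classes are its \emph{basic sets}. We refer to~\cite{Wi,MP} for the general theory and to Section~2 for the definitions.

Two $S$-rings can be compared in two ways. An \emph{algebraic isomorphism} matches their basic sets so that the structure constants agree. A \emph{combinatorial isomorphism} is a bijection between the underlying groups that matches the Cayley graphs of the basic sets. A map of the second kind always induces one of the first kind, but some algebraic isomorphisms do not arise in this way~\cite{EP1}. A group $G$ is \emph{separable} with respect to a class $\cK$ if all algebraic isomorphisms from $S$-rings over $G$ to $S$-rings over groups in $\cK$ do. It is \emph{weakly separable} if this holds for the class of groups isomorphic to~$G$. For a weakly separable group the Weisfeiler--Leman algorithm decides isomorphism of Cayley graphs (see~\cite{Ry1,Ry4}).

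Let $\cK_A$ be the class of finite abelian groups. Write $C_n$ and $E_n$ for the cyclic and the elementary abelian group of order~$n$. Ryabov~\cite{Ry3}, building on~\cite{EP2,Ry1}, classified the abelian $p$-groups separable with respect to $\cK_A$. He proved separability for the abelian groups of orders $4p$ and $9p$ in~\cite{Ry2,Ry5}, which settled the case of non-cyclic groups of odd order. In~\cite{Ry4} he showed that every weakly separable abelian group lies in one of several explicit families (Theorem~\ref{list} below), and left open whether all members of these families are weakly separable. We decide this for every member. For cyclic groups the answer is positive.

\begin{theo}\label{main1}
Let $p,q,r$ be distinct primes and $k\geq 0$. The cyclic groups of orders $p^k$, $pq^k$, $2pq^k$, $pqr$, and $2pqr$ are separable with respect to $\cK_A$.
\end{theo}

For non-cyclic groups there are exceptions, some of which depend on congruences modulo~$3$.

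\begin{theo}\label{main2}
Let $p,q$ be odd primes and $k\geq 1$.
\begin{enumerate}
\item The groups $C_6\times C_{3^k}$, $E_9\times C_4$, $E_9\times C_{2p}$, and $E_8\times C_p$ are separable with respect to $\cK_A$.
\item The group $C_{2p}\times C_{2^k}$ is separable with respect to $\cK_A$ if $k\leq 2$, and is not weakly separable if $k\geq 3$.
\item Let $n=p^k$ or $n=pq$. If $n$ is divisible by $27$ or by a product of two (possibly equal) primes congruent to $1$ modulo~$3$, then $E_4\times C_n$ is not weakly separable. Otherwise it is separable with respect to $\cK_A$.
\end{enumerate}
\end{theo}

Together with the results quoted above, this gives the complete classification.

\begin{theo}\label{main3}
A finite abelian group is separable with respect to $\cK_A$ if and only if it is weakly separable, and this holds if and only if it is isomorphic to one of the following groups:
\begin{enumerate}
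\item a cyclic group from Theorem~\ref{main1};
\item $C_2\times C_{2^k}$, $C_3\times C_{3^k}$, $C_6\times C_{3^k}$, where $k\geq 1$, or $E_8$;
\item $E_9\times C_p$, $E_9\times C_{2p}$, where $p$ is a prime;
\item $E_4\times C_p$, $E_8\times C_p$, $C_2\times C_4\times C_p$, where $p$ is an odd prime;
\item $E_4\times C_{pq}$, where $p,q$ are odd primes, possibly equal, and $q\not\equiv 1\pmod 3$;
\item $E_4\times C_{p^k}$, where $p$ is an odd prime, $p\equiv 2\pmod 3$, and $k\geq 1$.
\end{enumerate}
\end{theo}

The parallel problem for Schur groups (groups all of whose $S$-rings come from permutation groups) was recently solved in the abelian case~\cite{EKP1,EKP2,RyI,RyII}. The two answers differ. All groups in Theorem~\ref{main2}(3) are Schur by~\cite[Theorem~1.2]{RyI}, so infinitely many abelian Schur groups are not weakly separable. On the other hand, the bound $k\leq 2$ in Theorem~\ref{main2}(2) is the one found for schurity in~\cite{RyI}.

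We do not enumerate $S$-rings. Instead we decompose an arbitrary $S$-ring over an abelian group with a cyclic Sylow subgroup by means of Gauss sums (Proposition~\ref{decomp}), and construct isomorphisms as direct products of two bijections. The part of this decomposition fixed by the multipliers is an analogue of Muzychuk's description of rational circulant $S$-rings~\cite{Mu1}. For a Sylow subgroup of prime order, structure theorems of a different form were obtained in~\cite{EKP2,MS}. The bijections that we use on the Sylow subgroup are a version of the generalized multipliers of~\cite{Mu2}. The idea of reducing separability to a compatible choice of multipliers on sections is due to Evdokimov and Ponomarenko~\cite{EP2}, and the negative examples use their generalized wreath product~\cite{EP1}.

From now on all groups are finite and abelian, and ``separable'' refers to $\cK_A$. Section~2 collects preliminaries. Section~3 treats groups with a cyclic Sylow subgroup. Sections~4 and~5 contain the positive and the negative results, and Section~6 deduces the three theorems.

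\medskip
\noindent\textbf{Notation.}

The identity of a group is denoted by $e$. For $X\subseteq G$ we put $\ul{X}=\sum_{x\in X}x$ and $X^{(m)}=\{x^m:x\in X\}$.

An element $a\in\CC G$ is also regarded as a function on $G$, with support $\supp(a)$ and complex conjugate $\bar a$. The \emph{sum} of $a$ is $\sum_x a(x)$.

The product in $\CC G$ is written $ab$, and the pointwise product is written $a\circ b$. The inner product $\langle a,b\rangle$ is the sum of $a\circ\bar b$.

We put $\rad(a)=\{g\in G:ga=a\}$ and $\rad(X)=\rad(\ul X)$. We call $a$ or $X$ \emph{$L$-invariant} if its radical contains~$L$.

\section{$S$-rings}

\subsection{Definitions and basic facts}
It is convenient to work over $\CC$. An \emph{$S$-ring} over $G$ is a subalgebra $\cA\subseteq\CC G$ spanned by the elements $\ul X$, where $X$ runs over a partition of $G$ that contains $\{e\}$ and is closed under inversion. Equivalently, $\cA$ is a subspace that contains $e$ and $\ul G$ and is closed under both products and under the inversion of~$G$. Its dimension is the \emph{rank} $\rk(\cA)$. The orbits of a group $K\leq\aut(G)$ define an $S$-ring $\cyc(K,G)$.

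Unions of basic sets are \emph{$\cA$-sets}, and subgroups among them are \emph{$\cA$-subgroups}. If $a\in\cA$, then $\supp(a)$ is an $\cA$-set, and $\langle\supp(a)\rangle$ and $\rad(a)$ are $\cA$-subgroups. If $L\leq U$ are $\cA$-subgroups, then $S=U/L$ is an \emph{$\cA$-section}. We identify $\CC S$ with the space of $L$-invariant functions supported in $U$; this changes the group ring product only by the factor $|L|$. The elements of $\cA$ in this space form an $S$-ring $\cA_S$ over~$S$.

We use the two theorems of Schur on multipliers (see~\cite[Theorem~23.9]{Wi}).
\begin{itemize}
\item[(S1)] If $X$ is a basic set and $m$ is coprime to $|G|$, then $X^{(m)}$ is a basic set.
\item[(S2)] If $X$ is an $\cA$-set and $q$ is a prime, then the elements $g$ for which $q$ does not divide $|\{x\in X:x^q=g\}|$ form an $\cA$-set.
\end{itemize}

The Fourier transform maps $\cA$ onto the \emph{dual} $S$-ring $\widehat\cA$ over the character group $\widehat G$. The $\widehat\cA$-subgroups are the annihilators of the $\cA$-subgroups. The $S$-rings over subgroups and over quotients correspond to each other under duality, and duality preserves tensor and wreath products (see~\cite[Section~4]{RyI}).

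\subsection{Isomorphisms}
Let $\cA'$ be an $S$-ring over $G'$. An \emph{algebraic isomorphism} $\varphi:\cA\to\cA'$ is a linear bijection preserving both products. This is the same as a bijection $X\mapsto X'$ between the basic sets preserving the structure constants. We denote the images of $\cA$-sets and $\cA$-sections by a prime as well. The map $\varphi$ preserves sums, conjugation, inner products, supports, radicals, and the lattice of $\cA$-subgroups together with their orders. It also commutes with the multipliers:
\begin{equation}\label{mult}
(X^{(m)})'=(X')^{(m)}\quad\text{if } m \text{ is coprime to } |G|.
\end{equation}
For prime $m$ this follows from $\ul X^m\equiv\ul{X^{(m)}}\pmod m$, and the general case follows by factoring~$m$.

We say that a bijection $f:G\to G'$ \emph{carries} $a\in\CC G$ to $a'\in\CC G'$ if
$$a'(f(y)f(x)^{-1})=a(yx^{-1})\quad\text{for all } x,y\in G.$$
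This relation is compatible with linear combinations and with both products. The bijection $f$ is a \emph{combinatorial isomorphism inducing $\varphi$} if it carries every $a\in\cA$ to $\varphi(a)$. Such an $f$ maps the cosets of each $\cA$-subgroup $U$ onto the cosets of $U'$. After composing with a translation we may assume that $f(e)=e$.

\subsection{Generalized wreath products}
Let $S=U/L$ be a section of $G$. Let $\cA_1$ and $\cA_2$ be $S$-rings over $U$ and $G/L$ that both have $S$ as a section and agree on it. Then $\cA_1+\cA_2$ is an $S$-ring over $G$, denoted by $\cA_1\wr_S\cA_2$~\cite{EP1}. For $U=L$ it is the wreath product. If $a_i\in\cA_i$, then
$$a_1a_2=|L|^{-1}(a_1\ul L)a_2\quad\text{and}\quad a_1\circ a_2=a_1\circ(a_2\circ\ul U).$$
Hence algebraic isomorphisms $\cA_i\to\cA_i'$, $i=1,2$, that preserve $S$ and agree on it extend to an algebraic isomorphism $\cA_1\wr_S\cA_2\to\cA'_1\wr_S\cA'_2$. Taking $U=L$, $\cA_2=\cA_2'$, and the identity map on $\cA_2$, we obtain the following fact (cf.~\cite[Lemma~2.5]{Ry3}).

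\begin{lemm}\label{subgroup}
A subgroup of a weakly separable group is weakly separable.
\end{lemm}

\subsection{Known results on separable groups}

\begin{theo}[{\cite[Theorem~1.3]{Ry3}}]\label{pgroups}
The separable abelian $p$-groups are the cyclic ones, $C_2\times C_{2^k}$, $C_3\times C_{3^k}$, $E_8$, and $E_{27}$. In particular, all abelian groups of orders $4$, $8$, and $9$ are separable.
\end{theo}

\begin{theo}[{\cite[Theorems~1.1--1.3]{Ry4}}]\label{list}
A weakly separable abelian group is isomorphic to a cyclic group from Theorem~\ref{main1}, to $E_4$, $E_8$, $E_9$, $E_{27}$, or to one of the groups
\begin{gather*}
C_2\times C_{2^k},\quad C_{2p}\times C_{2^k},\quad E_4\times C_{p^k},\quad E_4\times C_{pq},\\
C_3\times C_{3^k},\quad C_6\times C_{3^k},\quad E_9\times C_q,\quad E_9\times C_{2q},
\end{gather*}
where $p,q$ are distinct primes, $p\neq 2$, and $k\geq 1$.
\end{theo}

\subsection{Affine isomorphisms}
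Let $\psi:\cC\to\cC'$ be an algebraic isomorphism of $S$-rings over $H$ and $H'$, and let $S=M/D$ be a $\cC$-section. A bijection $f$ inducing $\psi$ is \emph{$S$-affine} if there is a group isomorphism $g:S\to S'$, the \emph{linear part} of $f$, such that
$$f(xm)D'=f(x)g(mD)\quad\text{for all } x\in H,\ m\in M.$$
In this case $f$ carries every $b\in\CC S$ to $g(b)$. In particular, $\psi=g$ on $\cC_S$.

Consider the condition
\begin{equation}\label{small}
|S|=3,\quad\text{or}\quad |S|=4,\ \rk(\cC_S)=3,\ S\cong S'.
\end{equation}
In the second case the basic sets of $\cC_S$ are $\{e\}$, $\{w\}$, and $\{u,uw\}$, where $w$ is an involution. Therefore, under~\eqref{small}, every combinatorial isomorphism from $\cC_S$ to $\cC'_{S'}$ that fixes $e$ is a group isomorphism.

\begin{lemm}\label{affine}
Suppose that $H$ is separable and $|H|/|S|$ is a prime.
\begin{enumerate}
\item If $|H|\in\{8,9\}$ and~\eqref{small} holds, then $\psi$ is induced by an $S$-affine bijection.
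\item If $|H|=8$, $S\cong S'\cong E_4$, and $\rk(\cC_S)=2$, then every group isomorphism $g:S\to S'$ is the linear part of an $S$-affine bijection inducing $\psi$.
\end{enumerate}
\end{lemm}

\begin{proof}
Either $M=H$ or $D=1$.

(1) Let $f$ induce $\psi$, with $f(e)=e$. It induces a group isomorphism $g:S\to S'$, and we are done if $M=H$. Let $D=1$, and let $L$ be the unique minimal non-trivial $\cC$-subgroup in $M$. Then $|M:L|\leq 2$.

Suppose that all basic sets outside $M$ are $L$-invariant. Put $\tilde f(tm)=f(t)g(m)$, where $m\in M$ and $t$ runs over a transversal of $M$. Then $\tilde f$ agrees with $f$ modulo $L'$ and is a translate of $g$ on each $M$-coset. So $\tilde f$ induces $\psi$ and is $S$-affine.

Otherwise, there are a basic set $X$ and $x\in X\setminus M$ such that $Y=X\cap xM$ has trivial radical. This is clear for $|M|=3$. For $|M|=4$ it holds because $Y=X$ and $\rad(X)$ is a $\cC$-subgroup. Assume that $f(vm)=f(v)g(m)$ for all $m\in M$ and all $v$ in a coset $T$ of $M$. For $u\in xT$ and $u'\in f(xT)$ put
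$$N(u)=\{v\in T:uv^{-1}\in X\}=uY^{-1},\qquad N'(u')=\{v'\in f(T):u'v'^{-1}\in X'\}.$$
We have $f(N(u))=N'(f(u))$. The map $N$ is injective, and hence so is $N'$. Since
$$N'(f(um))=f(N(u)m)=f(N(u))g(m)=N'(f(u)g(m)),$$
the assumption passes from $T$ to $xT$. It holds for $T=M$, and $x$ generates $H/M$. Thus $f$ is $S$-affine.

(2) Let $D=1$ and let $X$ be a basic set outside $M$. The element $\ul X\,\ul{X^{-1}}$ is constant on $M\setminus\{e\}$, so $3$ divides $|X|(|X|-1)$ and $|X|\neq 2$. Hence either $H\setminus M$ is a basic set, or it contains a basic set $\{x\}$, and then $x^2=e$. So $\cC$ is a wreath or a tensor product of $\cC_S$ and the group algebra of $C_2$. By duality the same holds if $M=H$. The $S$-ring $\cC'$ has the same form as $\cC$. Both factors have rank~$2$, so the corresponding product of $g$ and the identity of $C_2$ induces $\psi$. It is $S$-affine with linear part~$g$.
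\end{proof}

\section{$S$-rings over groups with a cyclic Sylow subgroup}

Throughout this section $G=H\times Q$, where $Q=\langle y\rangle$ has order $q^k$, $k\geq 1$, and $q$ is a prime not dividing $|H|$. We fix an $S$-ring $\cA$ over $G$ and an algebraic isomorphism $\varphi$ from $\cA$ to an $S$-ring over $G'=H'\times Q'$, where $|Q'|=q^k$. The group $Q'$ need not be cyclic. The factors of a subgroup of $G$ in $H$ and in $Q$ are called its \emph{$H$-part} and \emph{$q$-part}. Put $y_l=y^{q^{k-l}}$ and $Q_l=\langle y_l\rangle$ for $0\leq l\leq k$.

\subsection{Gauss sums}
Let $\Gamma_l=(\ZZ/q^l\ZZ)^*$ and $\Gamma=\Gamma_k$. The group $\Gamma$ acts on $G$ and $G'$ by the multipliers that are trivial on $H$ and $H'$. By~(S1) and~\eqref{mult}, it preserves $\cA$ and commutes with $\varphi$. For a character $\chi$ of $\Gamma$, we call a function $a$ \emph{$\chi$-homogeneous} if $a(x^m)=\chi(m)a(x)$ for all $x$ and all $m\in\Gamma$. Let $\ell(\chi)$ be the least $l$ such that $\chi$ factors through $\Gamma_l$.

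An \emph{interval} is a set $(i,j]=\{i+1,\dots,j\}$ with $0\leq i<j\leq k$; its \emph{left} and \emph{right ends} are $i$ and $j$. A \emph{symbol} is a pair $s=(I,\chi)$, where $\chi\neq 1$ and $I=(i,j]$ is an interval of length $\ell(\chi)$. Put $\bar s=(I,\bar\chi)$ and
$$\gamma_s=\sum_{m\in\Gamma_j}\chi(m)\,y_j^m.$$
The elements $\ul{Q_l}$ and $\gamma_s$ form a basis of $\CC Q$. By the standard evaluation of Gauss sums, for a character $\eta$ of $Q$ we have
\begin{equation}\label{gauss}
\eta(\gamma_s)=\begin{cases} q^i\tau_\chi\zeta&\text{if }\ker\eta=Q_i,\\ 0&\text{otherwise,}\end{cases}
\end{equation}
where $\zeta$ is a root of unity and $\tau_\chi\neq 0$ depends only on $\chi$. In particular, $\rad(\gamma_s)=Q_i$.

Let $t\neq\bar s$ be a symbol with character $\chi'$. If $s$ and $t$ have the same right end, let $s\circ t$ be the symbol with this right end and character $\chi\chi'$. If they have the same left end, define $s*t$ in the same way using the left end. Then
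\begin{equation}\label{rules}
\gamma_s\circ\gamma_t=\gamma_{s\circ t},\quad
\gamma_s\circ\gamma_{\bar s}=\ul{Q_j}-\ul{Q_{j-1}},\quad
\gamma_s\gamma_t\doteq\gamma_{s*t},\quad
\gamma_s\gamma_{\bar s}\doteq q\ul{Q_i}-\ul{Q_{i+1}},
\end{equation}
where $\doteq$ means equality up to a non-zero scalar. The last two formulas follow from~\eqref{gauss} and homogeneity, because $\Gamma$ is transitive on the characters with kernel $Q_i$.

\subsection{The decomposition}
Put
$$B_l=\{b\in\CC H:b\,\ul{Q_l}\in\cA\},\qquad B_s=\{b\in\CC H:b\gamma_s\in\cA\}.$$

\begin{prop}\label{decomp}
We have $\cA=\bigoplus_l B_l\,\ul{Q_l}\oplus\bigoplus_s B_s\gamma_s$. Each $B_s$ is spanned by elements whose non-zero coefficients are roots of unity.
\end{prop}

\begin{proof}
The space $\cA$ is the sum of its homogeneous components, and we treat them separately.

\textbf{Case 1:} $\chi=1$. This component is spanned by the $\cA$-sets $X$ stable under $\Gamma$. Let $l$ be maximal such that $X$ is $Q_l$-invariant. We prove that $\ul X\in\sum_n B_n\ul{Q_n}$ by downward induction on $l$. The case $l=k$ is clear.

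Let $l<k$, and put $X_n=\{h\in H:hy_n\in X\}$, so that $X_0=\dots=X_l$. The $\cA$-subgroup $L=\rad(X)$ has $q$-part $Q_l$. We apply~(S2) in $G/L$, where the fibres of the $q$-th power map are the cosets of the image of $Q_{l+1}$. Since $X$ is stable under $\Gamma$, a fibre outside the image of $HQ_{l+1}$ contains $0$ or $q$ elements of $X/L$. The fibre through $h\in H$ contains
$$\ul{X_l}(h)+(q-1)\ul{X_{l+1}}(h)$$
such elements. This number is not divisible by $q$ exactly when $h$ lies in the symmetric difference $Y=X_l\triangle X_{l+1}$. So the image of $Y^{(q)}$ is an $\cA_{G/L}$-set. It generates a subgroup of order coprime to $q$, and by~(S1) in that subgroup the image of $Y$ is an $\cA_{G/L}$-set too. Thus $Z=YQ_l$ is an $\cA$-set. Now
$$\ul X=\ul{X\triangle Z}+\ul{Z\cap X}-\ul{Z\setminus X}.$$
The last two terms lie in $B_l\ul{Q_l}$. The $\cA$-set $X\triangle Z$ is stable under $\Gamma$ and $Q_{l+1}$-invariant, so the induction hypothesis applies to it.

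\textbf{Case 2:} $\chi\neq 1$. This component is spanned by the elements
$$a=\sum_{m\in\Gamma/\Gamma_X}\chi(m)\,\ul{X^{(m)}},$$
where $X$ is a basic set whose stabilizer $\Gamma_X$ lies in $\ker\chi$. Write $a=\sum_n b_n\gamma_n$, where $\gamma_n$ corresponds to the symbol with character $\chi$ and left end $n$. The non-zero coefficients of $b_n\in\CC H$ are roots of unity. It suffices to prove that only one $b_n$ is non-zero.

Let $i$ be the least index with $b_i\neq 0$. Fix an extension $v$ of the $q$-adic valuation to the algebraic numbers. For $\xi\in\widehat H$ and $\eta\in\widehat Q$, formula~\eqref{gauss} shows that $v((\xi\eta)(a))=v(q^i\tau_\chi)$ if and only if
$$\ker\eta=Q_i\quad\text{and}\quad v(\xi(b_i))=0.$$
Let $\varepsilon$ be the sum of the primitive idempotents of $\CC G$ corresponding to these characters $\xi\eta$. Membership in this set of characters is determined by the value on $a$. Hence $\varepsilon$ is a polynomial in $a$, and $\varepsilon a\in\cA$.

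We have $\varepsilon a=\tilde b\gamma_i$, where $\tilde b$ is obtained from $b_i$ by deleting the Fourier coefficients of positive valuation. As $q$ does not divide $|H|$, all coefficients of $b_i-\tilde b$ have positive valuation. So $\supp(b_i)\subseteq\supp(\tilde b)$. Therefore the $\cA$-set $\supp(\varepsilon a)$ meets $X$, and hence contains $X$. It follows that the $Q$-components of all elements of $X$ have the same order, and $a=b_i\gamma_i$.
\end{proof}

A symbol $s$ is called \emph{active} if $B_s\neq 0$. An interval is \emph{active} if it is contained in the interval of an active symbol.

\subsection{Algebraic isomorphisms}
Let $U$ and $V$ be $\cA$-subgroups such that the $q$-part of $V$ contains that of $U$. Then $|UV:V|=|U'V':V'|$ is coprime to $q$, so the same inclusion holds for $U'$ and $V'$. Hence there is a composition series $1=Q'_0<\dots<Q'_k=Q'$ such that $U'$ has $q$-part $Q'_l$ whenever $U$ has $q$-part $Q_l$.

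Let $0\neq b\in B_l$ and $a=b\,\ul{Q_l}$. Both $\rad(a)$ and $\langle\supp(a)\rangle$ have $q$-part $Q_l$. Therefore
$$\varphi(b\,\ul{Q_l})=\psi_l(b)\,\ul{Q'_l}$$
for a linear map $\psi_l:B_l\to\CC H'$.

Now let $s=((i,j],\chi)$ and $0\neq b\in B_s$. In the same way, $\varphi(b\gamma_s)$ is a function on $H'\times Q'_j/Q'_i$. It is $\chi$-homogeneous and $\ell(\chi)=j-i$, so it vanishes at every element whose second component has order less than $q^{j-i}$. As the function is non-zero, $Q'_j/Q'_i$ is cyclic. Consequently this section is cyclic for every active interval $(i,j]$.

A \emph{frame} is a sequence $z$ of elements $z_l\in Q'_l\setminus Q'_{l-1}$, $1\leq l\leq k$, such that $z_j^q\in z_{j-1}Q'_i$ for every active interval $(i,j]$ of length at least~$2$. Frames exist: starting from any $z_k$, take $z_{l-1}=z_l^q$ if $Q'_l/Q'_{l-2}$ is cyclic, and choose $z_{l-1}$ arbitrarily otherwise. A frame defines a bijection
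$$f_z:Q\to Q',\qquad \prod_l y_l^{d_l}\mapsto\prod_l z_l^{d_l}\qquad(0\leq d_l<q),$$
which is a group isomorphism if $k=1$. It carries $\ul{Q_l}$ to $\ul{Q'_l}$. If $(i,j]$ is active, then $z_l\equiv z_j^{q^{j-l}}$ modulo $Q'_i$ for $i<l\leq j$. So on each $Q_j$-coset, taken modulo $Q_i$, the map $f_z$ is a translate of the isomorphism $y_jQ_i\mapsto z_jQ'_i$. Hence, for a symbol $s$ with this interval, $f_z$ carries $\gamma_s$ to
$$\gamma'_s=\sum_{m\in\Gamma_{j-i}}\chi(m)\,z_j^m\,\ul{Q'_i}.$$
By homogeneity,
$$\varphi(b\gamma_s)=\psi_s(b)\gamma'_s$$
for an injective linear map $\psi_s:B_s\to\CC H'$, which depends on the frame. Proposition~\ref{decomp} now gives the following criterion.

\begin{lemm}\label{criterion}
If a bijection $f:H\to H'$ carries every $b\in B_l$ to $\psi_l(b)$ and every $b\in B_s$ to $\psi_s(b)$, for all $l$ and $s$, then $f\times f_z$ induces $\varphi$.
\end{lemm}

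Let $s$ have interval $(i,j]$. Proposition~\ref{decomp} and~\eqref{rules} yield
\begin{equation}\label{products}
\begin{aligned}
B_l\circ B_n&\subseteq B_{\min(l,n)},& B_lB_n&\subseteq B_{\max(l,n)},\\
B_s\circ B_l&\subseteq B_s\quad(l\geq j),& B_sB_l&\subseteq B_s\quad(l\leq i),\\
B_s\circ B_t&\subseteq B_{s\circ t},& B_sB_t&\subseteq B_{s*t},\\
B_s\circ B_{\bar s}&\subseteq B_{j-1}\cap B_j,\qquad& B_sB_{\bar s}&\subseteq B_i\cap B_{i+1},
\end{aligned}
\end{equation}
whenever the symbols involved are defined. Since $f_z$ carries $\ul{Q_l}$ and $\gamma_s$ to $\ul{Q'_l}$ and $\gamma'_s$, the latter elements multiply by the same rules as the former. Hence \emph{the maps $\psi_l$ and $\psi_s$ respect all products in~\eqref{products}}. They also respect conjugation, which sends $B_s$ to $B_{\bar s}$. The multipliers of $H$ preserve each $B_l$ and $B_s$, and commute with $\psi_l$ and $\psi_s$ by~\eqref{mult}.

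\begin{lemm}\label{contraction}
The space $\cC=\sum_l B_l$ is an $S$-ring over $H$. The maps $\psi_l$ extend to an algebraic isomorphism $\psi$ from $\cC$ to an $S$-ring $\cC'$ over $H'$.
\end{lemm}

\begin{proof}
The space $\cC$ contains $e\in B_0$ and $\ul H\in B_k$, and is closed under both products and inversion. The same holds for $\cC'=\sum_l\psi_l(B_l)$. For $b\in B_l$ and $c\in B_n$ we have
$$\langle b\,\ul{Q_l},c\,\ul{Q_n}\rangle=q^{\min(l,n)}\langle b,c\rangle,$$
so $\langle\psi_l(b),\psi_n(c)\rangle=\langle b,c\rangle$. Thus the maps $\psi_l$ extend to a well-defined isometry $\cC\to\cC'$. It preserves both products by~\eqref{products}.
\end{proof}

\subsection{Windows}
Let $M_l$ be the $H$-part of the largest $\cA$-subgroup whose $q$-part lies in $Q_l$. Let $D_l$ be the $H$-part of the least $\cA$-subgroup containing $Q_l$. Both sequences are non-decreasing. Moreover, $\ul{M_l}\in B_n$ for some $n\leq l$ and $\ul{D_l}\in B_n$ for some $n\geq l$. In particular, $M_l$ and $D_l$ are $\cC$-subgroups.

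\begin{lemm}\label{window}
If $s=((i,j],\chi)$, then every $b\in B_s$ is supported in $M_i$ and is $D_j$-invariant.
\end{lemm}

\begin{proof}
For the first claim we may assume that the non-zero coefficients of $b$ are roots of unity. Choose a power $n$ of $q$ such that $\chi^n$ has order coprime to $q$. If $\chi^n=1$, then $\gamma_s^n\doteq q\ul{Q_i}-\ul{Q_{i+1}}$, and so $b^n\in B_i$. Otherwise $\gamma_s^n\doteq\gamma_t$ with $t=((i,i+1],\chi^n)$, and so $b^n\circ\overline{b^n}\in B_i$. In both cases $b^n$ is supported in $M_i$. Since $b^n\equiv\sum_h b(h)^nh^n\pmod q$ and $h\mapsto h^n$ is an automorphism of $H$ preserving $M_i$, we obtain $\supp(b)\subseteq M_i$.

By~\eqref{gauss}, the Fourier transform of $\gamma_s$ is proportional to the element of $\CC\widehat Q$ attached to the symbol $((k-j,k-i],\bar\chi)$. The first claim, applied to $\widehat\cA$, shows that the Fourier transform of $b$ is supported in the annihilator of $D_j$. This is the second claim.
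\end{proof}

Thus $D_j\leq M_i$ for every active interval $(i,j]$. We call the $\cC$-section $S=M_i/D_j$ the \emph{window} of this interval, and of any active symbol $s$ with this interval. We have $B_s\subseteq\CC S$. If $c\in\cC_S$, then $c=c\circ\ul{M_i}\in\sum_{l\leq i}B_l$ and $c\doteq c\,\ul{D_j}\in\sum_{l\geq j}B_l$. So~\eqref{products} implies that
\begin{equation}\label{module}
\cC_S\circ B_s\subseteq B_s,\qquad \cC_SB_s\subseteq B_s,\qquad B_s\circ\overline{B_s}\subseteq\cC_S,
\end{equation}
and $\psi$, $\psi_s$, $\psi_{\bar s}$ respect these products. Multiplying pointwise by $\ul{M_i}$ and in the group ring by $\ul{D_j}$, we see that $\psi_s(B_s)\subseteq\CC S'$. Multiplying in the group ring by $\ul{M_i}$, we see that $b\in B_s$ has sum zero if and only if $\psi_s(b)$ has.

An active symbol $s$ is called \emph{linked} if all elements of $B_s$ have sum zero, and \emph{plain} otherwise. If $s$ is linked, then by~\eqref{module} the elements of $B_s$ have sum zero on every basic set of $\cC_S$. In particular, they vanish on the basic sets of size~$1$. Hence
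\begin{equation}\label{three}
\text{the window of a linked symbol has order at least } 3.
\end{equation}

Let $\Sigma$ be a set of symbols. A function $\lambda:\Sigma\to\CC^*$ is called \emph{multiplicative} if $\Sigma$ is closed under conjugation and under the partial operations $\circ$ and $*$, and
$$\lambda_{s\circ t}=\lambda_s\lambda_t,\qquad\lambda_{s*t}=\lambda_s\lambda_t,\qquad\lambda_s\lambda_{\bar s}=1$$
whenever these expressions are defined.

\begin{lemm}\label{plain}
If $s$ is plain with window $S$, then $B_s=\cC_S$ and $\psi_s=\lambda_s\psi$ on $B_s$ for some $\lambda_s\in\CC^*$. The function $\lambda$ is multiplicative on the set of plain symbols.
\end{lemm}

\begin{proof}
Let $S=M_i/D_j$. Multiplying an element of non-zero sum by $\ul{M_i}$, we get $\ul{M_i}\in B_s$. The first and the third inclusion in~\eqref{module} then give $B_s=\cC_S$. The element $\psi_s(\ul{M_i})$ is supported in $M_i'$ and is $M_i'$-invariant, so it equals $\lambda_s\ul{M_i'}$ for some $\lambda_s\neq 0$. Hence $\psi_s(c)=\psi_s(c\circ\ul{M_i})=\lambda_s\psi(c)$ for all $c\in\cC_S$.

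If plain symbols $s$ and $t$ have the same right end $j$, then both $B_s$ and $B_t$ contain $\ul{D_j}=\ul{D_j}\circ\ul{D_j}$. If they have the same left end $i$, then both contain $\ul{M_i}\doteq\ul{M_i}\,\ul{M_i}$. Multiplicativity now follows from~\eqref{products}.
\end{proof}

\begin{lemm}\label{four}
Let $s=(I,\chi)$ be a linked symbol whose window $S$ has order $4$. Then $S\cong S'$, and one of the following holds.
\begin{enumerate}
\item $\rk(\cC_S)=3$, and $B_s$ is spanned by $\beta=u-v$, where $\{u,v\}$ is a basic set of $\cC_S$. The space $\psi_s(B_s)$ is spanned by the analogous element $\beta'$.
\item $\rk(\cC_S)=2$, $S=\{e,u,v,w\}\cong E_4$, and $B_s$ is spanned by one of the two elements $\beta_\pm=u+\omega^{\pm1}v+\omega^{\mp1}w$, where $\omega$ is a primitive cube root of unity. The order of $\chi$ is divisible by $3$. There is a group isomorphism $g:S\to S'$ such that $g(B_t)=\psi_t(B_t)$ for all linked symbols $t$ with interval $I$.
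\end{enumerate}
\end{lemm}

\begin{proof}
Since $B_s\neq0$, the $S$-ring $\cC_S$ has a basic set $Y$ of size $2$ or $3$, and its other basic sets are singletons. Each $b\in B_s$ is supported in $Y$ and has sum zero. By~\eqref{module}, its absolute value is constant on $Y$. So $B_s$ is the line spanned by $\beta$, $\beta_+$, or $\beta_-$. The same argument applies to $\psi_s(B_s)$.

Let $|Y|=2$ and $w=uv^{-1}$. Then $\beta\circ\beta=\ul Y$ and $\beta^2=2\delta(e-w)$ in $\CC S$, where $\delta=1$ if $S\cong E_4$ and $\delta=-1$ if $S\cong C_4$. Define $\delta'$ similarly, and write $\psi_s(\beta)=\nu\beta'$. The prime $q$ is odd because $|H|$ is even. So if $\chi^2\neq1$, then $\ell(\chi^2)=\ell(\chi)$ and $s\circ s=s*s$. This symbol $t$ is plain because $\ul Y\in B_t$, and we put $\lambda=\lambda_t$. If $\chi^2=1$, we put $\lambda=1$. Applying~\eqref{products} to the two squares of $\beta$, we obtain $\nu^2=\lambda$ and $\nu^2\delta'=\lambda\delta$. Thus $\delta=\delta'$ and $S\cong S'$.

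Let $|Y|=3$. A transposition of $Y$ interchanges the lines of $\beta_+$ and $\beta_-$. Since $B_s$ and $\psi_s(B_s)$ are invariant under inversion, neither $S$ nor $S'$ is cyclic. If $n$ is the order of $\chi$, then the $n$-th pointwise power of a generator of $B_s$ lies in $\cC_S$ by~\eqref{rules}. So $3$ divides $n$.

Choose $g$ with $g(B_s)=\psi_s(B_s)$, and let $t$ be linked with interval $I$. We have $B_t=B_s$ if and only if $B_s\circ\overline{B_t}$ contains an element of non-zero sum. The same criterion holds for the images, and the maps involved preserve vanishing of sums. So $B_t=B_s$ if and only if $\psi_t(B_t)=\psi_s(B_s)$. As there are only two possible lines, $g(B_t)=\psi_t(B_t)$.
\end{proof}

\subsection{The choice of a frame}
Let $z$ be a frame. Let $m_1,\dots,m_k$ be integers coprime to $q$ such that
\begin{equation}\label{compatible}
m_j\equiv m_{j-1}\pmod{q^{j-i-1}}\quad\text{for every active interval } (i,j] \text{ with } j-i\geq 2.
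\end{equation}
Then the elements $z_l^{m_l}$ also form a frame. Passing to it multiplies $\psi_s$ by $\chi(m_j)$, where $s=((i,j],\chi)$.

\begin{lemm}\label{frame}
Let $J$ be an interval, or the empty set, containing the intervals of all linked symbols. Let $\lambda$ be a function on the active symbols. Suppose that it is multiplicative on the set of plain symbols, and also on the set of active symbols with intervals in $J$. Then there is a change of frame that replaces every $\psi_s$ by $\lambda_s^{-1}\psi_s$.
\end{lemm}

\begin{proof}
We first note that an active interval $I$ with $|I|\geq2$ (with $|I|\geq 3$ if $q=2$) is itself the interval of an active symbol. Indeed, let $I$ be properly contained in the interval of an active symbol $s$ with character $\chi$, and let $0\neq b\in B_s$. Then $\ell(\chi)\geq3$ (and $\ell(\chi)\geq4$ if $q=2$), so $\ell(\chi^q)=\ell(\chi)-1$. The $q$-th powers of $b\gamma_s$ with respect to the two products are non-zero. They give active symbols whose intervals are obtained from that of $s$ by deleting either extreme point. Repeating this step, we reach $I$.

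We shall construct elements $m_I\in\Gamma_{|I|}$ for all active intervals $I$. They will be compatible with reduction when one interval contains another, and will satisfy
\begin{equation}\label{solve}
\chi(m_I)=\lambda_s^{-1}\quad\text{for every active symbol } s=(I,\chi).
\end{equation}
This suffices: let $m_j$ represent $m_I$ for the longest active interval $I$ with right end $j$, and let $m_j=1$ if there is none. Then~\eqref{compatible} holds and $\chi(m_j)=\lambda_s^{-1}$.

We enlarge an interval $K$ by one extreme point at a time, first from the empty set to $J$ and then from $J$ to $(0,k]$. Suppose that the $m_I$ have been found for all active $I\subseteq K$, and that a point is added at the right end. (For the left end, interchange $\circ$ and $*$.) The new active intervals, if there are any, have a common right end. Let $I$ be the longest of them and $I^-=I\cap K$. Let $\Sigma$ be the set of active symbols with intervals in $J$ if the new point lies in $J$, and the set of plain symbols otherwise. All new active symbols belong to $\Sigma$. So their characters, together with the trivial one, form a group $\mathcal X$ of characters of $\Gamma_{|I|}$, and $\lambda^{-1}$ defines a homomorphism $\mathcal X\to\CC^*$.

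We claim that this homomorphism equals $\chi\mapsto\chi(m_{I^-})$ on the characters $\chi\in\mathcal X$ with $\ell(\chi)<|I|$. Let $s$ be a new active symbol with such a character. Then $|I|\geq 2$, and $|I|\geq3$ if $q=2$. By the first paragraph there is an active symbol $t$ with interval $I$, and $t\in\Sigma$. The symbol $s\circ t$ has interval $I$. So $s_1=(s\circ t)*\bar t$ belongs to $\Sigma$, has character $\chi$, and has the same left end as $I$. Moreover, $\lambda_{s_1}=\lambda_s$. The interval of $s_1$ lies in $I^-$, so the claim follows from~\eqref{solve} for $s_1$.

By the claim, the homomorphism on $\mathcal X$ and the evaluation at $m_{I^-}$ on the characters of $\Gamma_{|I|-1}$ have a common extension to all characters of $\Gamma_{|I|}$. This extension is the evaluation at some $m_I\in\Gamma_{|I|}$, which reduces to $m_{I^-}$. (If $I^-$ is empty, put $m_{I^-}=1$.) For the other new intervals take the reductions of $m_I$. This completes the step.
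\end{proof}

Lemmas~\ref{criterion}, \ref{plain}, and~\ref{frame} with $J=\varnothing$ give the next statement.

\begin{lemm}\label{nolink}
If there are no linked symbols and $f$ induces $\psi$, then $f\times f_z$ induces $\varphi$ for some frame $z$.
\end{lemm}

\begin{prop}\label{link}
Let $J$ be an interval containing the intervals of all linked symbols, and suppose that all active intervals in $J$ have the same window $S$. Let $f$ be an $S$-affine bijection inducing $\psi$, with linear part $g$. Suppose that one of the following holds:
\begin{enumerate}
\item $|S|$ is a prime;
\item $|S|=4$ and $\rk(\cC_S)=3$;
\item $|S|=4$ and $g(B_s)=\psi_s(B_s)$ for every linked symbol $s$.
\end{enumerate}
Then $f\times f_z$ induces $\varphi$ for some frame $z$.
\end{prop}

\begin{proof}
We claim that for every linked $s$:
\begin{itemize}
\item[(a)] $\psi_s=\lambda_sg$ on $B_s$ for some scalar $\lambda_s$;
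\item[(b)] for every linked $t$, the products $B_s\circ B_t$ and $B_sB_t$ are non-zero.
\end{itemize}
In cases~(2) and~(3), statement~(a) follows from Lemma~\ref{four}. Statement~(b) holds because $\beta\circ\beta\neq0$ and $\beta^2\neq0$, while $\beta_+$ and $\beta_-$ are non-zero at every non-identity element and at every non-trivial character of $S$.

In case~(1), the space $B_s$ is invariant under $\aut(S)$, and its elements vanish at $e$ and have sum zero. So it is spanned by Gauss sums $\theta_\alpha\in\CC S$, where $\alpha$ runs over some non-trivial characters of $\aut(S)$. This gives~(b). Since $\psi_s$ commutes with the multipliers, $\psi_s(\theta_\alpha)=\nu_\alpha g(\theta_\alpha)$ for some scalars $\nu_\alpha$. If $\theta_\alpha,\theta_{\alpha'}\in B_s$, then $\theta_\alpha\circ\overline{\theta_{\alpha'}}$ is a non-zero element of $\cC_S$, where $\psi=g$. So $\nu_\alpha\overline{\nu_{\alpha'}}=1$ for all such $\alpha$ and $\alpha'$, equal or not. This gives~(a).

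If $s$ is plain with interval in $J$, then $B_s=\cC_S$ and $\psi_s=\lambda_sg$ by Lemma~\ref{plain}, and $B_s$ contains the identity elements of $\CC S$ for both products. Hence~(a) and~(b) hold for all active symbols with intervals in $J$. As $g$ preserves both products, \eqref{products} shows that $\lambda$ is multiplicative on this set of symbols. By Lemma~\ref{frame} we can choose a frame for which $\psi_s=\psi$ for all plain $s$ and $\psi_s=g$ for all linked $s$. It remains to apply Lemma~\ref{criterion}.
\end{proof}

\subsection{Sylow subgroups of order $q$ or $4$}
In this subsection $k=1$ or $q^k=4$. Then every symbol has interval $(0,k]$, so all active symbols have the same window $S$. A frame is called \emph{normal} if $\psi_s=\psi$ for all plain $s$. The characters of the plain symbols, together with the trivial one, form a group, and $\lambda$ is a homomorphism on it by Lemma~\ref{plain}. So a normal frame is obtained from any frame by taking $m_1=m_k=m$ for a suitable $m\in\Gamma$.

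\begin{lemm}\label{dense}
Let $z$ be a normal frame.
\begin{enumerate}
\item If there is a linked symbol, then $\cB=\cC_S+\sum_sB_s$ is an $S$-ring over $S$. The restriction of $\psi$ to $\cC_S$ and the maps $\psi_s$ extend to an algebraic isomorphism $\psi_\cB$ from $\cB$ to an $S$-ring over $S'$.
\item Let $H$ be separable. If there are no linked symbols, or if $S=H$, then $\varphi$ is induced by $f\times f_z$ for some bijection $f$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) By~\eqref{products} and~\eqref{module}, the space $\cB$ is closed under both products. It is closed under inversion and contains $\cC_S$, so it is an $S$-ring. The same holds for the sum of the images. Since $z$ is normal, each of the maps $\psi$ and $\psi_s$ preserves sums. Now let $b$ and $c$ each lie in one of the summands of $\cB$. Then $b\circ\bar c$ also lies in one of the summands, and its sum is $\langle b,c\rangle$. So the maps preserve inner products, and we conclude as in Lemma~\ref{contraction}.

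(2) Let $f$ induce $\psi$ if there are no linked symbols, and $\psi_\cB$ otherwise. Then apply Lemma~\ref{criterion}.
\end{proof}

\section{Separable groups}

We keep the notation of Section~3. In each proof $\varphi$ is an arbitrary algebraic isomorphism from an $S$-ring over $G=H\times Q$ to an $S$-ring over an abelian group.

\begin{prop}\label{double}
If $H$ is a separable group of odd order, then $H\times C_2$ is separable.
\end{prop}

\begin{proof}
The group $\Gamma$ is trivial, so there are no symbols. Apply Lemma~\ref{nolink}.
\end{proof}

\begin{prop}\label{tower}
Let $q$ be a prime not dividing $|H|$. The group $H\times C_{q^k}$ is separable in each of the following cases:
\begin{enumerate}
\item $|H|$ is a prime;
\item $H\cong C_4$;
\item $H\cong E_4$, and $k=1$, or $q^k=9$, or $q\equiv2\pmod3$.
\end{enumerate}
If $|H|$ is a prime and $k=1$, then $\varphi$ is induced by a group isomorphism.
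\end{prop}

\begin{proof}
By~\eqref{three}, every linked symbol has window $H$. Let $i_0$ be the least index with $M_{i_0}=H$ and $j_0$ the greatest index with $D_{j_0}=1$. An active interval has window $H$ if and only if it lies in $J=(i_0,j_0]$. So if there is a linked symbol, then $J$ satisfies the hypothesis of Proposition~\ref{link} with $S=H$.

Lemma~\ref{nolink}, applied with trivial $H$ and $k=1$, shows that every algebraic isomorphism over a group of prime order is induced by a group isomorphism. So in case~(1) the map $\psi$ is induced by a group isomorphism $f$. By Lemma~\ref{nolink} or Proposition~\ref{link}(1), the map $\varphi$ is induced by $f\times f_z$ for some $z$. For $k=1$ this is a group isomorphism.

Let $|H|=4$. Then $H$ is separable, and by Lemma~\ref{nolink} we may assume that there is a linked symbol. Lemma~\ref{four} gives $H\cong H'$. If $\rk(\cC)=3$, then~\eqref{small} holds, so $\psi$ is induced by a group isomorphism and Proposition~\ref{link}(2) applies.

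If $\rk(\cC)=2$, then $H\cong E_4$ and the character of every linked symbol has order divisible by~$3$. So $q\not\equiv2\pmod3$, and hence $k=1$ or $q^k=9$. In both cases every linked symbol has interval $(0,k]$. The group isomorphism $g$ from Lemma~\ref{four}(2) induces $\psi$ because $\rk(\cC)=2$. Thus Proposition~\ref{link}(3) applies.
\end{proof}

\begin{prop}\label{short}
The group $H\times Q$, where $Q$ is cyclic of order coprime to $|H|$, is separable in each of the following cases, in which $p,q,r$ are primes:
\begin{enumerate}
\item $H\cong C_{pr}$ with $p\neq r$, and $|Q|=q$;
\item $H\cong E_9$, and $|Q|=q$ or $|Q|=4$;
\item $|H|=8$ and $|Q|=q$;
\item $H=P\times R$, where $|P|=4$ and $|R|=r$ is odd, $|Q|=q$, and either $P$ is cyclic or $q\not\equiv1\pmod3$.
\end{enumerate}
\end{prop}

\begin{proof}
In all cases $H$ is separable by Theorem~\ref{pgroups} or Proposition~\ref{tower}. By Lemma~\ref{dense}(2) and~\eqref{three}, we may assume that there is a linked symbol and that its window $S=M/D$ satisfies $3\leq|S|<|H|$. We use Proposition~\ref{link} with $J=(0,k]$.

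\textbf{Case 1.} Here $|S|$ is a prime. By Proposition~\ref{tower}, the map $\psi$ is induced by a group isomorphism, which is $S$-affine. So Proposition~\ref{link}(1) applies.

\textbf{Case 2.} Here $|S|=3$. Apply Lemma~\ref{affine}(1) and Proposition~\ref{link}(1).

\textbf{Case 3.} Here $|S|=4$, and $S\cong S'$ by Lemma~\ref{four}. If $\rk(\cC_S)=3$, apply Lemma~\ref{affine}(1) and Proposition~\ref{link}(2). If $\rk(\cC_S)=2$, take $g$ from Lemma~\ref{four}(2) and apply Lemma~\ref{affine}(2) and Proposition~\ref{link}(3).

\textbf{Case 4.} Here $|S|\in\{4,r,2r\}$. Write $H'=P'\times R'$ with $|R'|=r$. We apply Section~3 a second time, now to $\psi:\cC\to\cC'$ and the Sylow subgroup $R$ of $H$. By~\eqref{three}, a linked symbol of $\cC$ has window $P$. So Lemma~\ref{dense}(2) shows the following: for every group isomorphism $f_R:R\to R'$ that comes from a normal frame for $\psi$, the map $\psi$ is induced by a bijection
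$$f=f_P\times f_R,\qquad f_P(e)=e.$$
If $|S|\in\{r,2r\}$, then any such $f$ is $S$-affine, and its linear part acts as $f_R$ on the subgroup of order $r$. Indeed, $f_P$ maps cosets of the $2$-parts of $M$ and $D$ to cosets, and the $2$-part of $S$ has order at most~$2$. For $|S|=r$ we finish by Proposition~\ref{link}(1).

Let $|S|=4$, so that $S$ is naturally identified with $P$. The assumption on $P$ and $q$ excludes the second alternative of Lemma~\ref{four}. Hence~\eqref{small} holds and $f_P$ is a group isomorphism. So $f$ is $S$-affine, and Proposition~\ref{link}(2) applies.

Finally, let $|S|=2r$. Fix a normal frame $z$ for $\varphi$. By Proposition~\ref{tower}, the map $\psi_\cB$ from Lemma~\ref{dense}(1) is induced by a group isomorphism $g:S\to S'$. Let $f_R:R\to R'$ be the isomorphism that $g$ defines on the subgroups of order $r$. We check that it comes from a normal frame for $\psi$.

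Let $t$ be a plain symbol of $\cC$, and let $N$ be the largest $\cC$-subgroup contained in $P$. By Lemma~\ref{plain},
$$\ul N\gamma_t\in\cC\quad\text{and}\quad\psi(\ul N\gamma_t)=\lambda_t\,\ul{N'}f_R(\gamma_t).$$
We have $D\leq N$ and $R\leq M$. Multiplying pointwise by $\ul M$, we obtain an element $\ul{N\cap M}\,\gamma_t$ of $\cC_S$ whose image is $\lambda_t\,\ul{N'\cap M'}f_R(\gamma_t)$. But $\psi=g$ on $\cC_S$, so $\lambda_t=1$, as required.

Thus $\psi$ is induced by some $f=f_P\times f_R$, which is $S$-affine with linear part $g$. This bijection carries each $b\in B_s$ to $g(b)=\psi_s(b)$. So $f\times f_z$ induces $\varphi$ by Lemma~\ref{criterion}.
\end{proof}

\section{Groups that are not weakly separable}

We use the following observation. Suppose that $f$ induces an algebraic isomorphism, $f(e)=e$, and $U_1\times U_2$ is a product of two subgroups that belong to the $S$-ring and are fixed by the algebraic isomorphism. Then $f$ permutes the cosets of each $U_i$, so its restriction to $U_1\times U_2$ has the form $f_1\times f_2$.

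\begin{prop}\label{cubic}
Let $n=27$, or $n=pq$, where $p$ and $q$ are possibly equal primes congruent to $1$ modulo~$3$. Then $E_4\times C_n$ is not weakly separable.
\end{prop}

\begin{proof}
Let $G=E\times Z$, where $E\cong E_4$ and $Z\cong C_n$. Choose subgroups $L\leq V\leq Z$ with $|L|=3$ and $|V|=9$ if $n=27$, and with $|L|=|V|=p$ otherwise. In both cases there are automorphisms $\mu_1$ of $V$ and $\mu_2$ of $Z/L$ that have order $3$ and act trivially on $V/L$. Let $\sigma,\tau\in\aut(E)$ have orders $3$ and $2$ respectively. Put $U=E\times V$, $S=U/L$, and
$$\cA_1=\cyc(\langle\sigma\times\mu_1\rangle,U),\qquad\cA_2^\pm=\cyc(\langle\sigma^{\pm1}\times\mu_2\rangle,G/L).$$
On $S$, all three $S$-rings coincide with $\cyc(\langle\sigma\times\id\rangle,S)$. The automorphism $\tau\times\id$ of $G/L$ induces an algebraic isomorphism $\cA_2^+\to\cA_2^-$, which fixes every basic set in $S$. Together with the identity map of $\cA_1$, it defines an algebraic isomorphism
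$$\varphi:\cA_1\wr_S\cA_2^+\to\cA_1\wr_S\cA_2^-.$$

Assume that $f$ induces $\varphi$ and $f(e)=e$. On $U$ we have $f=f_1\times f_2$. Let $x$ generate $V$; its $\langle\mu_1\rangle$-orbit has length $3$. Then $f_2(x)=\mu_1^i(x)$ for some $i$. For every $u\in E$ the map $f$ preserves the $\langle\sigma\times\mu_1\rangle$-orbit of $(u,x)$, so $f_1(u)=\sigma^i(u)$. Thus $f_1$ is an even permutation of $E$.

The map induced by $f$ on $G/L$ is also a direct product with first factor $f_1$. Its composition with $\tau\times\id$ preserves every basic set of $\cA_2^+$. The same argument now shows that $\tau f_1$ is even, a contradiction.
\end{proof}

\begin{prop}\label{eight}
For an odd prime $p$, the group $C_2\times C_8\times C_p$ is not weakly separable.
\end{prop}

\begin{proof}
Let $G=\langle a\rangle\times\langle c\rangle\times\langle x\rangle$, where $a,c,x$ have orders $2,8,p$. Put $L=\langle x\rangle$, $U=\langle c,x\rangle$, and $S=U/L$. We identify $G/L$ with $\langle a,c\rangle$ and $S$ with $\langle c\rangle$. Let $\cA_1=\cyc(K_1,U)$ and $\cA_2=\cyc(K_2,G/L)$, where each $K_i$ is generated by the inversion and one more automorphism:
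$$(c,x)\mapsto(c^5,x)\ \text{ for } K_1,\qquad(a,c)\mapsto(ac^4,c^5)\ \text{ for } K_2.$$
On $S$, both $S$-rings have the basic sets $\{e\}$, $\{c^4\}$, $\{c^2,c^6\}$, and $\{c,c^3,c^5,c^7\}$.

Consider the permutation of $U$ that fixes the elements of $U_0=\langle c^2,x\rangle$ and multiplies all other elements by $c^2$. A basic set $X$ of $\cA_1$ outside $U_0$ is $\langle c^4\rangle$-invariant, and $Xc^2$ is again a basic set. So this permutation induces the algebraic automorphism of $\cA_1$ that fixes the basic sets in $U_0$ and sends every other basic set $X$ to $Xc^2$. This automorphism is trivial on $S$. Together with the identity map of $\cA_2$, it defines an algebraic automorphism $\varphi$ of $\cA_1\wr_S\cA_2$.

Assume that $f$ induces $\varphi$ and $f(e)=e$. On $U$ we have $f=f_1\times f_2$. The basic set $\{c^2x,c^{-2}x^{-1}\}$ is fixed, so $f_2(x)=x^\varepsilon$ and $f_1(c^2)=c^{2\varepsilon}$ for some $\varepsilon=\pm1$. The basic set $\{c,c^5\}x\cup\{c^3,c^7\}x^{-1}$ is sent to $\{c^3,c^7\}x\cup\{c,c^5\}x^{-1}$. Hence
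\begin{equation}\label{sign}
f_1(c)\in c^{-\varepsilon}\langle c^4\rangle.
\end{equation}

The map $\bar f$ induced by $f$ on $G/L$ induces the identity map of $\cA_2$ and extends $f_1$. Put $d=ac$. Then $\{d,d^{-1}\}$ is a basic set of $\cA_2$, and its Cayley graph on $\langle d\rangle$ is an $8$-cycle. So $\bar f(d^n)=d^{\delta n}$ for some $\delta=\pm1$ and all $n$. Since $d^2=c^2$, we have $\delta=\varepsilon$. Finally, $a\langle c^4\rangle$ is a basic set of $\cA_2$. Therefore
$$f_1(c)=\bar f(ad)\in ad^{\varepsilon}\langle c^4\rangle=c^{\varepsilon}\langle c^4\rangle,$$
which contradicts~\eqref{sign}.
\end{proof}

\section{Proofs of Theorems~\ref{main1}, \ref{main2}, and~\ref{main3}}

\begin{proof}[Proof of Theorem~\ref{main1}]
The orders $p^k$, $pq^k$, and $pqr$ are covered by Theorem~\ref{pgroups}, Proposition~\ref{tower}(1), and Proposition~\ref{short}(1) respectively. If $p,q,r$ are odd, the orders $2pq^k$ and $2pqr$ then follow from Proposition~\ref{double}. The remaining orders have the form $2^kp$, $4q^k$, or $4qr$ with $p,q,r$ odd. They are covered by Proposition~\ref{tower}(1), Proposition~\ref{tower}(2), and Proposition~\ref{short}(4).
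\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
(1) The groups $C_3\times C_{3^k}$ and $E_9\times C_p$ are separable by Theorem~\ref{pgroups} and Proposition~\ref{short}(2). Hence so are $C_6\times C_{3^k}$ and $E_9\times C_{2p}$, by Proposition~\ref{double}. The groups $E_9\times C_4$ and $E_8\times C_p$ are separable by Proposition~\ref{short}(2) and~(3).

(2) For $k=1$ use Proposition~\ref{tower}(3), and for $k=2$ use Proposition~\ref{short}(3). For $k\geq3$ use Proposition~\ref{eight} and Lemma~\ref{subgroup}.

(3) The negative statement follows from Proposition~\ref{cubic} and Lemma~\ref{subgroup}. In the remaining cases there are two possibilities. If $n=p^k$, then $k=1$, or $n=9$, or $p\equiv2\pmod3$, and Proposition~\ref{tower}(3) applies. If $n$ is a product of two distinct primes, then one of them is not congruent to $1$ modulo~$3$, and Proposition~\ref{short}(4) applies.
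\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
The listed groups are separable by Theorems~\ref{main1}, \ref{main2}, \ref{pgroups} and Proposition~\ref{short}(2). A separable abelian group is weakly separable. Finally, a weakly separable abelian group occurs in Theorem~\ref{list} and is not among the groups excluded by Theorem~\ref{main2}(2) and~(3). The groups that remain are exactly those listed in the theorem.
\end{proof}

\end{document}
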